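# Stable counterexamples to Lagrangian Poincaré recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known counterexamples to Lagrangian Poincaré recurrence are specially built maps, so the conjecture might still hold generically. We show that it does not. For almost every symplectic class on a large family of closed manifolds, in every dimension $2n\geq4$, the counterexamples contain a set of Hamiltonian diffeomorphisms that is $C^\infty$-open and Hofer dense.

## 1 Introduction

Call a closed Lagrangian $L$ *wandering* for a map $\varphi$ if $\varphi^k(L)\cap L=\emptyset$ for all $k\neq0$. The Lagrangian Poincaré recurrence conjecture (LPR) of Ginzburg and Viterbo, see [7], amounts to the following:

> No compactly supported Hamiltonian diffeomorphism has a wandering Lagrangian.

Recurrence is known for pseudo-rotations of $\mathbb CP^n$ [6, 11] and for certain tori in non-monotone $S^2\times S^2$ [17]. The conjecture was disproved by Broćić and Shelukhin [1] in dimensions $\geq6$. Schmitz disproved it in dimension four, first in blow-ups of $S^2\times S^2$ [19] and then in all non-monotone toric four-manifolds [20].

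Each of these counterexamples permutes fibres of a Lagrangian torus fibration, and nothing in the constructions protects this structure from perturbation. One could therefore hope that LPR holds for a generic Hamiltonian diffeomorphism. We give what are, to our knowledge, the first open sets of counterexamples.

A vector $\rho\in\mathbb R^d$ is *$(\gamma,\tau)$-Diophantine* if $|k\cdot\rho|\geq\gamma|k|^{-\tau}$ for all nonzero $k\in\mathbb Z^d$. It is *Diophantine* if this holds for some $\gamma,\tau>0$. A class in $H^2(X;\mathbb R)$ is Diophantine if its values on a basis of $H_2(X;\mathbb Z)/\text{torsion}$ form a Diophantine vector. Its values on any linearly independent integral classes then do so too. Almost every class is Diophantine.

**Theorem 1.1.** *Let $(M,\omega)$ be a closed connected symplectic manifold of one of the following types.*

1. *$\dim M\geq6$, and there are three classes in $\pi_2(M)$ on which $c_1$ vanishes and whose areas form a Diophantine vector.*
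2. *$M=T^{2n}$ with $n\geq2$, and $\omega$ is a linear form in a Diophantine class.*
3. *$M$ is an elliptic surface $E(k)$ with $12k>0$ nodal fibres, and $\omega$ is positive on the fibres and lies in a Diophantine class.*

*Then there is a set $\mathcal U\subset\mathrm{Ham}(M,\omega)$, open in the $C^\infty$-topology and dense for the Hofer metric, such that every $\varphi\in\mathcal U$ has a family of pairwise disjoint wandering Lagrangian tori whose union has positive volume.*

Case 1 is very common. If $M$ is simply connected and $b_2\geq4$, then $\ker c_1\subset\pi_2(M)$ has rank at least three. In a blow-up at four points, the differences of the exceptional lines lie in $\ker c_1$. Hence we obtain:

**Corollary 1.2.** *In dimensions $\geq6$, the conclusion of Theorem 1.1 holds*

- *on every closed simply connected manifold with $b_2\geq4$, for every symplectic form whose class lies outside a fixed null set;*
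- *on the blow-up of any closed connected symplectic manifold at four points, for almost all small weights.*

An explicit example is $(S^2)^4$ with areas $1,\sqrt2,\sqrt3,\sqrt5$. In dimension four, the theorem covers every symplectic form with Diophantine class on $\mathbb CP^2\#9\overline{\mathbb CP^2}$. On $T^4$, the wandering tori can be made to fill almost all of the volume. See Remarks 3.1 and 3.2.

As in [19], our map rotates a circle of Lagrangian tori by an irrational angle. We produce the rotation by moving a symplectic two-torus around a loop. That sweeping across spheres shifts the areas of a small Lagrangian torus goes back to Chekanov and Schlenk [3]. We arrange that the circle of Lagrangians fills a coisotropic torus on which the map is a Diophantine translation, and then show that this torus survives perturbation.

KAM theory for coisotropic tori was founded by Parasyuk [16], and Herman [10] used Diophantine symplectic forms for his counterexample to the closing lemma. We derive the persistence statement that we need from the classical KAM theorem by adding variables, a device related to Herman's method of external parameters (see [21]).

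The method requires an irrational symplectic class. In particular, it does not decide LPR in the four-ball or in $\mathbb CP^2$. See Remark 3.3.

## 2 The construction

Let $\dim M=2n$, $m=n-1$ and $T^d=\mathbb R^d/\mathbb Z^d$. Our sign convention is $\omega(X_H,\cdot)=-dH$. For an open box $Q\subset\mathbb R^m$, put

$$P_Q=T^2\times T^m\times Q\ni(x,\theta,I),\qquad \omega_P=dx_1\wedge dx_2+\sum_j dI_j\wedge d\theta_j .$$

Given $\alpha\in\mathbb R^2$, consider the symplectic flow

$$\Phi^t(x,\theta,I)=(x+t\alpha,\ \theta+tI,\ I). \tag{1}$$

The tori $\{x_1=b,\ I=\beta\}$ are Lagrangian, and $\Phi^1$ replaces $b$ by $b+\alpha_1$. So they are wandering when $\alpha_1$ is irrational.

We will first realise $\Phi^1$ as the restriction of a Hamiltonian diffeomorphism $\varphi_0$ of $M$, with $(\alpha,1)$ Diophantine. Then we show that all nearby maps have wandering tori. Finally, we insert this model into an arbitrary map at small Hofer cost.

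**Definition 2.1.** A *Diophantine loop* is a smooth map $F\colon T^2\times S^1\to M$ such that

- every $F_t=F(\cdot,t)$ is an embedding with $F_t^*\omega>0$;
- $F^*c_1=0$;
- the class $F^*[\omega]\in H^2(T^3;\mathbb R)$ is Diophantine.

**Lemma 2.2.** *Each manifold in Theorem 1.1 contains a Diophantine loop.*

*Proof.* *Case 1.* Collapse the 1-skeleton of the standard cell structure of $T^3$. The 2-skeleton becomes $S^2\vee S^2\vee S^2$, and the attaching map of the 3-cell becomes null-homologous, hence null-homotopic. So there is a map $F^0\colon T^2\times S^1\to M$ sending the three coordinate two-tori to the three given classes. After a change of sign, $T^2\times\{t\}$ has area $A>0$.

Complex vector bundles over a 3-complex are classified by rank and $c_1$, so $(F^0)^*TM$ is trivial. Thus $F^0$ is covered by a loop of fibrewise isosymplectic bundle maps $(TT^2,A\,dx_1\wedge dx_2)\to(TM,\omega)$.

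We use Gromov's parametric h-principle in positive codimension ([9, §3.4.2], [4, §16.4]). It says that the space of isosymplectic immersions is weakly homotopy equivalent to the space of such bundle maps whose base map pulls back $[\omega]$ to the class of the given form. Hence $F^0$ is homotopic to a loop of symplectic immersions. The double points of a one-parameter family of immersed surfaces have expected dimension $5-2n<0$. A $C^1$-small perturbation therefore gives a loop of embeddings, and these are still symplectic.

*Case 2.* Include a coordinate three-torus. Its coordinate two-tori have nonzero area, so they are symplectic.

*Case 3.* Let $S$ be a regular fibre. There is a distinguished system of vanishing paths whose first four vanishing cycles are $a,b,a,b$, where $a\cdot b=1$ [8, Chapter 8]. Let $\Delta_i\in H_2(M,S)$ be the corresponding thimbles and $l_i$ the corresponding loops in the base. The loop $l=l_1l_3^{-1}l_2l_4^{-1}$ has trivial monodromy. Trivialising the fibration along $l$ gives a loop $F$ of symplectic embeddings. The bundle $F^*TM$ is the sum of the vertical bundle and the pull-back of $l^*TS^2$. Both are trivial, so $F^*c_1=0$.

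It remains to see that $F_*$ is injective on $H_2$. The thimbles glue to spheres $S_a=\Delta_1-\Delta_3$ and $S_b=\Delta_2-\Delta_4$, with
$$S_a^2=S_b^2=-2,\qquad |S_a\cdot S_b|\leq1,\qquad S_a\cdot S=S_b\cdot S=0.$$
Since $[S]\neq0$, the classes $[S],[S_a],[S_b]$ are linearly independent. By the Picard–Lefschetz formula, a cycle $c\in H_1(S)$ transported along $l_i$ sweeps out $\pm(c\cdot\partial\Delta_i)\Delta_i$, with a universal sign. Along $l$ it thus sweeps out
$$\pm\big((c\cdot a)S_a+(c\cdot b)S_b\big)\mod [S].$$
So the image of $F_*$ has rank three. □

**Constructing $\varphi_0$.** Fix a Diophantine loop and rescale $\omega$ so that its tori have area $1$. Let $B_r\subset\mathbb C^m$ be the ball of radius $r$, and write $z_j=\sqrt{I_j/\pi}\,e^{2\pi i\theta_j}$. Equip $T^2\times B_r$ with $dx_1\wedge dx_2+\omega_{\rm std}$. This form equals $\omega_P$ where all $z_j\neq0$.

**Lemma 2.3.** *There are a symplectic embedding $\iota\colon T^2\times B_r\to M$, a vector $\alpha\in\mathbb R^2$ with $(\alpha,1)$ Diophantine, and $\varphi_0\in\mathrm{Ham}(M,\omega)$ such that*
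$$\varphi_0\big(\iota(x,z)\big)=\iota\big(x+\alpha,\ e^{2\pi iI_1}z_1,\dots,e^{2\pi iI_m}z_m\big).$$

*Proof.* By Moser's argument with parameter $t\in S^1$, we may reparametrise the tori so that $F_t^*\omega=dx_1\wedge dx_2$. This changes $F$ only by a homotopy. The symplectic normal bundles form a bundle over $T^2\times S^1$ with first Chern class $F^*c_1=0$, which is therefore trivial. The symplectic neighbourhood theorem, again with parameter, extends $F_t$ to a smooth loop of symplectic embeddings $\iota_t\colon T^2\times B_{r'}\to M$.

The 1-form $\iota_t^*\big(\omega(\partial_t\iota_t,\cdot)\big)$ is closed. Let $\mu_1(t)\,dx_1+\mu_2(t)\,dx_2$ be its cohomology class, and put $\bar\mu_i=\int_0^1\mu_i\,dt$. Then
$$F^*[\omega]=\big[dx_1\wedge dx_2+dt\wedge(\bar\mu_1\,dx_1+\bar\mu_2\,dx_2)\big].$$
Set $v(t)=\int_0^t(-\mu_2,\mu_1)$ and $\alpha=v(1)=(-\bar\mu_2,\bar\mu_1)$. Up to order and signs, $(\alpha,1)$ is the period vector of $F^*[\omega]$, so it is Diophantine.

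Now consider the isotopy $\tilde\iota_t(x,z)=\iota_t(x+v(t),z)$ for $t\in[0,1]$. Since
$$(dx_1\wedge dx_2)(\dot v,\cdot)=-\mu_1\,dx_1-\mu_2\,dx_2,$$
the 1-forms $\tilde\iota_t^*\big(\omega(\partial_t\tilde\iota_t,\cdot)\big)$ are exact. Fix $r<r'$. Cutting off their primitives outside $T^2\times B_r$ gives a Hamiltonian isotopy $\psi_t$ of $M$ with $\psi_t\circ\tilde\iota_0=\tilde\iota_t$ on $T^2\times B_r$. With $\iota=\iota_0=\iota_1$, we get $\psi_1(\iota(x,z))=\iota(x+\alpha,z)$.

Compose $\psi_1$ with the time-one map of a Hamiltonian that equals $\frac12|I|^2$ on $\iota(T^2\times B_r)$. □

**Perturbing $\varphi_0$.** The main step is the following.

**Proposition 2.4.** *Let $(\alpha,1)$ be Diophantine and let $Q$ be a bounded open box. Suppose that $P_Q$ is symplectically embedded in $M$ and that $\varphi_1\in\mathrm{Ham}(M,\omega)$ restricts to $\Phi^1$ on $P_Q$. Given $\varepsilon>0$, every $\varphi\in\mathrm{Ham}(M,\omega)$ sufficiently $C^\infty$-close to $\varphi_1$ has pairwise disjoint wandering Lagrangian tori whose union has volume at least $(1-\varepsilon)\operatorname{vol}P_Q$.*

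We use the classical KAM theorem in the following form, which is a special case of Pöschel's result [18, Theorem A].

**Theorem 2.5.** *Let $h$ be a quadratic polynomial on $\mathbb R^D$ with invertible Hessian, and let $W\subset\mathbb R^D$ be a bounded open box. Let $\mathcal C\subset\nabla h(W)$ be a compact set of $(\gamma,\tau)$-Diophantine vectors, where $\tau>D$. Then there is an integer $N$, and for every $\eta>0$ there is $\delta>0$, with the following property.*

*If $G\in C^\infty(T^D\times W)$ and $\|G\|_{C^N}<\delta$, then for $\rho\in\mathcal C$ there are smooth maps*
$$\mathcal K_\rho\colon T^D\to T^D\times W,\qquad \mathcal K_\rho(\xi)=\big(\xi,(\nabla h)^{-1}(\rho)\big)+e_\rho(\xi),$$
*such that every curve $u\mapsto\mathcal K_\rho(\xi+u\rho)$ solves Hamilton's equations for $h+G$. Moreover, the map $(\xi,\rho)\mapsto e_\rho(\xi)\in\mathbb R^{2D}$ has supremum norm and Lipschitz constant at most $\eta$.*

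*Proof of Proposition 2.4.* Shrinking $Q$ slightly, we may assume that the embedding is smooth up to the boundary.

*Step 1: A periodic vector field.* The map $\chi=\varphi_1^{-1}\varphi$ is Hamiltonian and close to the identity. In a Weinstein chart it corresponds to a small closed 1-form $\sigma$. The path corresponding to $t\sigma$ has flux $\pm[\sigma]$, and this flux lies in the flux group because $\chi$ is Hamiltonian [14, §10.2]. The flux group is discrete [15], so $[\sigma]=0$ and the path is Hamiltonian. Hence $\chi$ is generated by a Hamiltonian $f_t$ that tends to zero in $C^\infty$ as $\varphi\to\varphi_1$. After reparametrising time, $f_t$ vanishes for $t$ near $0$ and $1$.

On $P_Q$ put $g(t,\cdot)=f_t\circ\Phi^{-t}$ for $t\in[0,1]$, and extend $g$ periodically in $t$. Let $J(y_1,y_2)=(y_2,-y_1)$. The sum of the generator of $\Phi^t$ and $X_g$ is the system

$$\dot x=\alpha-Jg_x,\qquad \dot\theta=I+g_I,\qquad \dot I=-g_\theta. \tag{2}$$

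If $y\colon[0,1]\to P_Q$ solves (2), then $\Phi^{-t}(y(t))$ is a trajectory of $f_t$. Therefore $y(1)=\varphi(y(0))$.

*Step 2: Adding variables.* System (2) is neither exact nor non-degenerate, so we embed it in a system that is both. Let $D=m+6$. On $T^D\times\mathbb R^D$ use the angles
$$(q,t,\theta,s)\in T^2\times T^1\times T^m\times T^3$$
and the conjugate actions $(p,E,I,\lambda)$, where $\lambda=(\lambda',\lambda_3)\in\mathbb R^2\times\mathbb R$. Define
$$x=q+\tfrac12Jp,\qquad w=q-\tfrac12Jp,$$
both with values in $T^2$. Over $W=(-1,1)^3\times Q\times(-1,1)^3$, consider $h+G$ with
$$h=(\alpha+\lambda')\cdot p+(1+\lambda_3)E+\tfrac12|I|^2,\qquad G=g(t,x,\theta,I).$$
The function $G$ tends to zero in $C^\infty$ as $\varphi\to\varphi_1$. The frequency map
$$\nabla h=\big(\alpha+\lambda',\ 1+\lambda_3,\ I,\ (p,E)\big)$$
is an affine isomorphism.

Hamilton's equations give $\dot q=\alpha+\lambda'-\frac12Jg_x$ and $\dot p=-g_x$. They therefore imply

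$$\dot\lambda=0,\qquad \dot w=\alpha+\lambda',\qquad \dot t=1+\lambda_3, \tag{3}$$

$$\dot x=\alpha+\lambda'-Jg_x,\qquad \dot\theta=I+g_I,\qquad \dot I=-g_\theta. \tag{4}$$

Thus solutions with $\lambda=0$ project to solutions of (2).

*Step 3: The frequencies.* Choose $\tau>D$ larger than a Diophantine exponent of $(\alpha,1)$. We claim that
$$\rho=(\alpha,1,\beta,\nu)$$
is Diophantine with exponent $\tau$ for almost every $(\beta,\nu)\in Q\times(-1,1)^3$. Integer vectors $k$ whose last $m+3$ entries vanish are handled by the hypothesis on $(\alpha,1)$. For any other $k$, the inequality $|k\cdot\rho|<\gamma|k|^{-\tau}$ defines a set of measure $O(\gamma|k|^{-\tau})$. These measures sum to $O(\gamma)$, which proves the claim.

By Fubini's theorem, we may fix $\nu=(\nu',\nu_3)$ so that this holds for almost every $\beta$. For small $\gamma$ there is then a compact set $\mathcal B\subset Q$ of measure at least $(1-\varepsilon/2)|Q|$ such that $\rho$ is $(\gamma,\tau)$-Diophantine for all $\beta\in\mathcal B$.

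Choose $\eta<1/4$ with $(1-4\eta)^{2n}\geq1-\varepsilon/2$. For $\varphi$ close to $\varphi_1$, Theorem 2.5 gives embedded invariant tori $\mathcal K_\rho$ for all $\beta\in\mathcal B$.

*Step 4: Removing the added variables.* Write $\xi=(\xi_q,\xi_t,\xi_\theta,\xi_s)$. The linear flow in direction $\rho$ is minimal, so $\lambda$ is constant on the invariant torus. We also have
$$(w,t)\circ\mathcal K_\rho(\xi)=(\xi_q,\xi_t)+\kappa(\xi)$$
for a smooth function $\kappa\colon T^D\to\mathbb R^3$. Differentiating along $\rho$ and using (3) gives $\partial_\rho\kappa=\lambda$. Integration over $T^D$ yields $\lambda=0$, and then $\kappa$ is constant by minimality. Its third component $\kappa_3$ is the $t$-component of $e_\rho$, so it is $\eta$-Lipschitz in $\beta$.

The pull-back by $\mathcal K_\rho$ of the canonical symplectic form is invariant under the linear flow, hence constant. It is also exact, hence zero. So the torus is Lagrangian. Since $\lambda$ vanishes on it, the Hamiltonian vector fields $\partial/\partial s_i$ of the functions $\lambda_i$ are tangent to it.

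These vector fields commute with the flow, because $h+G$ does not depend on $s$. They therefore pull back to constant vector fields $v_i$ on $T^D$. Averaging the identity $d\mathcal K_\rho(v_i)=\partial/\partial s_i$ over $T^D$ gives $v_i=\partial/\partial\xi_{s,i}$. Consequently $(x,\theta,I)\circ\mathcal K_\rho$ does not depend on $\xi_s$.

For $\zeta=(\xi_q,\xi_\theta)\in T^{m+2}$ define
$$K_\beta(\zeta)=(x,\theta,I)\circ\mathcal K_\rho(\xi_q,-\kappa_3,\xi_\theta,0)\in P_Q .$$
At these points $t=0$ and $\lambda=0$. Following the flow for time one, and using (4) and Step 1, we obtain

$$\varphi\big(K_\beta(\zeta)\big)=K_\beta\big(\zeta+(\alpha,\beta)\big). \tag{5}$$

*Step 5: The wandering tori.* The map $(\zeta,\beta)\mapsto K_\beta(\zeta)$ differs from the isometry
$$(\zeta,\beta)\mapsto(\xi_q+\tfrac12J\nu',\ \xi_\theta,\ \beta)$$
by an $\mathbb R^{2n}$-valued function with Lipschitz constant at most $4\eta$. It therefore shrinks distances by no more than the factor $1-4\eta$. Hence the $K_\beta$ are smooth embeddings with disjoint images, and these images have total volume at least
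$$(1-4\eta)^{2n}|\mathcal B|\geq(1-\varepsilon)\operatorname{vol}P_Q .$$

By (5), the form $K_\beta^*\omega$ is invariant under translation by $(\alpha,\beta)$. This translation is minimal, so the form is constant. It is cohomologous to $d\zeta_1\wedge d\zeta_2$, and therefore
$$K_\beta^*\omega=d\zeta_1\wedge d\zeta_2 .$$
It follows that the $n$-dimensional tori
$$L_{b,\beta}=K_\beta(\{\zeta_1=b\}),\qquad b\in T^1,\ \beta\in\mathcal B,$$
are Lagrangian. They are pairwise disjoint and fill the images of the $K_\beta$. By (5), $\varphi^k(L_{b,\beta})=L_{b+k\alpha_1,\beta}$. Since $\alpha_1$ is irrational, all of them are wandering. □

**Hofer density.** Let $\Sigma=\iota(T^2\times\{0\})$. The next lemma rests on the commutator trick of Eliashberg and Polterovich [5]. Usher [22] proved the analogous statement for unparametrised submanifolds.

**Lemma 2.6.** *For every $\psi\in\mathrm{Ham}(M,\omega)$ there are Hamiltonian diffeomorphisms of arbitrarily small Hofer norm that agree with $\psi$ near $\Sigma$.*

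*Proof.* Put $U_\delta=\iota(T^2\times B_\delta)$. Fix a compactly supported Hamiltonian $H_t$ on $\mathbb C^m$ whose time-one map displaces $B_1$. For small $\delta$, the Hamiltonian $\delta^2H_t(z/\delta)$ generates a map $d\in\mathrm{Ham}(M,\omega)$ that displaces $U_\delta$ and has norm at most $C\delta^2$.

Suppose that a Hamiltonian isotopy from the identity to $g$ keeps $\Sigma$ inside $U_\delta$. Cutting off its Hamiltonian gives a map $\tilde g$ that is supported in $U_\delta$ and equals $g$ near $\Sigma$. The commutator
$$g'=\tilde g\,d^{-1}\,\tilde g^{-1}d$$
equals $\tilde g$ on $U_\delta$, and its norm is at most $2C\delta^2$.

Now let $\psi_t$ be a Hamiltonian isotopy from the identity to $\psi$, and let $N$ be large. The previous paragraph applies to each $g_j=\psi_{j/N}^{-1}\psi_{(j+1)/N}$ with $\delta=C'/N$, where $C'$ does not depend on $j$ or $N$. Put $h_j=\psi_{j/N}\,g_j'\,\psi_{j/N}^{-1}$. By induction, $h_{j-1}\cdots h_0=\psi_{j/N}$ near $\Sigma$. So $h_{N-1}\cdots h_0$ agrees with $\psi$ near $\Sigma$, and its norm is at most $2CC'^2/N$. □

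*Proof of Theorem 1.1.* Let $\mathcal U$ be the $C^\infty$-interior of the set of maps that have a family of tori as in the theorem. Take $\varphi_0$ from Lemmas 2.2 and 2.3.

Suppose that $\varphi_1$ agrees with $\varphi_0$ near $\Sigma$. Then it restricts to $\Phi^1$ on $P_Q$ for $Q=(\delta,2\delta)^m$ and small $\delta$. So $\varphi_1\in\mathcal U$ by Proposition 2.4.

Given any $\varphi\in\mathrm{Ham}(M,\omega)$, Lemma 2.6 provides maps $\chi$ of arbitrarily small Hofer norm that agree with $\varphi^{-1}\varphi_0$ near $\Sigma$. Then $\varphi\chi$ agrees with $\varphi_0$ near $\Sigma$, so it lies in $\mathcal U$. Hence $\mathcal U$ is Hofer dense. □

## 3 Discussion

*Remark 3.1.* Let $T^4$ carry a linear form in a Diophantine class, and let $\varepsilon>0$. Then there is a non-empty open set of Hamiltonian diffeomorphisms whose wandering tori fill all but a fraction $\varepsilon$ of the volume.

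Indeed, project to the last two coordinates. The planes $\omega$-orthogonal to the fibres define a flat connection, which splits $\omega$ over any embedded disc in the base. A disc of almost full area thus gives a symplectic embedding $\iota_0\colon T^2\times B_{r'}\to T^4$ of almost full volume. Translating $\iota_0$ once around the third coordinate circle gives a loop $\iota_t$ as in the proof of Lemma 2.3, where $r$ may be taken arbitrarily close to $r'$. Now apply Proposition 2.4 with $Q=(0,\pi r^2)$.

*Remark 3.2.* Case 3 covers every symplectic form with Diophantine class on $\mathbb CP^2\#9\overline{\mathbb CP^2}$. To see this, realise $E(1)$ by blowing up the base points of a generic pencil of cubics. Its only negative curves are exceptional spheres. By the Nakai–Moishezon criterion for real classes [2], its Kähler cone is the whole symplectic cone of its canonical class, as computed in [12].

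On a rational surface, the symplectic canonical class is unique up to diffeomorphism, and cohomologous symplectic forms are diffeomorphic [12, 13]. So every symplectic form on this manifold is symplectomorphic to a Kähler form on $E(1)$, and such a form is positive on the fibres.

*Remark 3.3.* Our mechanism cannot work if $[\omega]$ is rational. Suppose that $\varphi$ is Hamiltonian and that $K\colon T^d\to M$ is an embedding with $\varphi(K(\zeta))=K(\zeta+\rho)$, where translation by $\rho$ is minimal. Then $\sigma=K^*\omega$ is constant and has rational coefficients.

Take the $i$-th coordinate circle. It sweeps out area zero under the Hamiltonian isotopy, and area $\pm\sigma(\rho,e_i)$ under translation by $t\rho$, $t\in[0,1]$. The two cylinders form a closed surface, so $\sigma(\rho,e_i)\in\mathbb Q$. As $1,\rho_1,\dots,\rho_d$ are rationally independent, $\sigma=0$. The invariant torus is thus isotropic and contains no wandering Lagrangian.

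We do not know whether LPR holds generically when $[\omega]$ is rational. Nor do we know whether the examples of [19] are stable. Their invariant hypersurfaces are non-trivial circle bundles over $T^2$, to which Proposition 2.4 does not apply.

*Remark 3.4.* In Theorem 1.1 the wandering Lagrangians move with $\varphi$. A version with one fixed $L$, wandering for all maps in a neighbourhood of some $\varphi_1$, would disprove the $C^\infty$-closing lemma for Hamiltonian diffeomorphisms. Indeed, a periodic point close to $L$ could be moved onto $L$ by a small conjugation, so no map close to $\varphi_1$ could have one.

## References

[1] F. Broćić, E. Shelukhin, *A counterexample to Lagrangian Poincaré recurrence*, arXiv:2409.14225.

[2] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999).

[3] Yu. Chekanov, F. Schlenk, *Lagrangian product tori in tame symplectic manifolds*, Comment. Math. Helv. 91 (2016).

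[4] Y. Eliashberg, N. Mishachev, *Introduction to the h-principle*, AMS, 2002.

[5] Y. Eliashberg, L. Polterovich, *Bi-invariant metrics on the group of Hamiltonian diffeomorphisms*, Internat. J. Math. 4 (1993).

[6] V. Ginzburg, B. Gürel, *Hamiltonian pseudo-rotations of projective spaces*, Invent. Math. 214 (2018).

[7] V. Ginzburg, B. Gürel, *Approximate identities and Lagrangian Poincaré recurrence*, Arnold Math. J. 5 (2019).

[8] R. Gompf, A. Stipsicz, *4-manifolds and Kirby calculus*, AMS, 1999.

[9] M. Gromov, *Partial differential relations*, Springer, 1986.

[10] M. Herman, *Exemples de flots hamiltoniens dont aucune perturbation en topologie $C^\infty$ n'a d'orbites périodiques sur un ouvert de surfaces d'énergies*, C. R. Acad. Sci. Paris 312 (1991).

[11] D. Joksimović, S. Seyfaddini, *A Hölder-type inequality between the $C^0$ distance and Hofer's metric*, Int. Math. Res. Not. (2024).

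[12] T.-J. Li, A.-K. Liu, *Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$*, J. Differential Geom. 58 (2001).

[13] D. McDuff, *From symplectic deformation to isotopy*, in Topics in symplectic 4-manifolds, International Press, 1998.

[14] D. McDuff, D. Salamon, *Introduction to symplectic topology*, third edition, Oxford University Press, 2017.

[15] K. Ono, *Floer–Novikov cohomology and the flux conjecture*, Geom. Funct. Anal. 16 (2006).

[16] I. O. Parasyuk, *Conservation of multidimensional invariant tori of Hamiltonian systems*, Ukrainian Math. J. 36 (1984).

[17] L. Polterovich, E. Shelukhin, *Lagrangian configurations and Hamiltonian maps*, Compos. Math. 159 (2023).

[18] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).

[19] J. Schmitz, *A counterexample to Lagrangian Poincaré recurrence in dimension four*, arXiv preprint, 2024.

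[20] J. Schmitz, *Nodal tangles*, arXiv:2506.23754.

[21] M. Sevryuk, *Whitney smooth families of invariant tori within the reversible context 2 of KAM theory*, arXiv:1605.02586.

[22] M. Usher, *Submanifolds and the Hofer norm*, J. Eur. Math. Soc. 16 (2014).
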